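\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Geometric Storage of Many Photons in a Finite Atomic Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light stored in a detuned $\Lambda$-atom ensemble is retrieved with a Berry
phase. The usual derivation needs slow control, a small detuning and far fewer
photons than atoms. We remove all three conditions for an exponentially ramped
control field, in the regime where the excited level can be eliminated. The
amplitude for writing $n$ photons into $N\geq n$ atoms is exactly a geometric
phase factor times $n$ ratios of Gamma functions, one for each of the atom
numbers $N,N-1,\dots,N-n+1$. This holds for every ramp rate, two-photon
detuning and spontaneous emission rate. It gives the decoding operation and the
worst-case fidelity in closed form, together with a sharp detuning threshold.
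Without loss or two-photon detuning, even $N$ photons are written into $N$
atoms with an exponentially small error that is bounded independently of $N$.
For $N\to\infty$ we also give the amplitude with the excited level retained.
\end{abstract}
\maketitle

A quantum memory need not return its input unchanged. It is enough that the
output differ from the input by a known unitary transformation. When storage
and retrieval are adiabatic, this transformation can be a geometric phase
factor \cite{Berry,WZ}. Sun, Zhang and Li \cite{SZL} used this observation to
define geometric quantum information storage (QIS), and realized it in the
memory based on electromagnetically induced transparency (EIT)
\cite{Lukin1,Lukin2}. They found that a detuning $\delta$ of the control field
multiplies the $n$-photon component by $e^{in\gamma}$, where $\gamma$ depends
only on the path of the control parameters. Their result assumes adiabatic
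control, small $\delta$, and a number of atoms $N$ so large that the collective
excitations are bosons. A memory that is to be fast and to hold many photons
has to leave this regime.

In this article we solve the storage problem without these assumptions, for a
control field that is ramped exponentially. The main result,
Eq.~(\ref{main}), is the exact storage amplitude for all $n\leq N$, including
its phase and including spontaneous emission. It applies when the excited level
is far detuned or strongly damped. A companion result, Eq.~(\ref{boson}), keeps
the excited level and takes $N\to\infty$, so it covers the Hamiltonian of
Ref.~\cite{SZL} itself.

The geometric memory has been extended to non-Abelian holonomies \cite{LZZS}
and recently to disordered ensembles \cite{Yi}, in both cases for adiabatic
control and bosonic excitations. Dark states at finite $N$ are known from
adiabatic schemes for preparing Dicke states \cite{LV}. Storage at finite speed
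is well understood for one photon \cite{Gorshkov,Fast}, but with several
photons the dynamics no longer reduces to a single $\Lambda$ system
\cite{Giannelli}. Exponential pulses are a classic source of solvable few-level
models \cite{Nikitin,CH,LS}; our one-photon formulas belong to that family, and
we claim no priority for them. The closest many-body solution is that of the
linearly chirped Tavis-Cummings model \cite{SL,SS,Yuz}, a lossless model with
constant coupling and no Stark shifts. Our mathematical tool is Aomoto's
integration by parts for Selberg integrals \cite{Aomoto}. The differential
system that it produces is known in random matrix theory \cite{F93,Fbook} and
in the theory of the quantum Painlev\'e equations \cite{Nagoya}. What is new
here, to our knowledge, is that this system is the equation of motion of the
many-photon memory, and the storage laws that follow.

We first describe what has to be computed when the evolution is not adiabatic.
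Consider the part of a storage cycle in which no photon is lost and the atoms
return to their initial state. It acts on the light as a Kraus operator
\begin{equation}
W=\sum_n W_n|n\rangle\langle n| ,\qquad |W_n|\leq1 .
\end{equation}
The phases of the $W_n$ do not depend on the input, and are removed by the
decoding unitary $\sum_n e^{-i\arg W_n}|n\rangle\langle n|$. The other Kraus
operators contribute nonnegative terms to the fidelity. For a pure input with
photon number distribution $\rho_n$, possibly entangled with a reference, the
decoded fidelity therefore obeys
\begin{equation}
{\cal F}\geq\Big(\sum_n\rho_n|W_n|\Big)^2 . \label{fid}
\end{equation}
Ideal geometric QIS is the case in which $W$ is a holonomy.

Now we consider $N$ identical atoms with ground state $|b\rangle$, excited
state $|a\rangle$ and metastable state $|c\rangle$. A cavity mode $a$ drives
$b\leftrightarrow a$ with coupling $g$, and a classical field drives
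$c\leftrightarrow a$ with Rabi frequency $\Omega(t)$. Put $\hbar=1$,
$\sigma^j_{\mu\mu'}=|\mu\rangle_{jj}\langle\mu'|$,
$N_\mu=\sum_j\sigma^j_{\mu\mu}$ and $G=g\sqrt N$. As long as no photon is
spontaneously emitted, the evolution in the rotating frame is generated by
\begin{equation}
H=L+L^\dagger+(\Delta-i\Gamma_a)N_a+\delta N_c ,\qquad
L=\sum_{j=1}^N\big[g\,a\,\sigma^j_{ab}+\Omega(t)\,\sigma^j_{ac}\big].
\label{H}
\end{equation}
Here $\Delta$ is the one-photon detuning and $\Gamma_a\geq0$ is the amplitude
decay rate of $|a\rangle$. The term $\delta N_c$ can be traded for a phase
$\phi=-\delta t$ of the control field. Thus $\Delta=\Gamma_a=0$ gives the model
of Ref.~\cite{SZL}, up to the sign convention for $\delta$. The excitation
number $n=a^\dagger a+N_a+N_c$ is conserved by $H$.

Let $\varepsilon=\Gamma_a+i\Delta$. When $|\varepsilon|$ is large, the state
stays in the subspace $N_a=0$ and obeys
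\begin{equation}
\dot\psi=-\Big(\frac{K}{\varepsilon}+i\delta N_c\Big)\psi ,\qquad
K=L^\dagger L\big|_{N_a=0}
=g^2a^\dagger aN_b+\Omega^2N_c
+g\Omega\sum_j\big(a\sigma^j_{cb}+a^\dagger\sigma^j_{bc}\big). \label{eom}
\end{equation}
This standard equation is an exact limit of Eq.~(\ref{H}). To see this, replace
$(g,\Omega,\varepsilon)$ by $(\ell g,\ell\Omega,\ell^2\varepsilon)$, which
leaves Eq.~(\ref{eom}) unchanged. Insert the vector
$\psi-iL\psi/(\ell\varepsilon)-L^2\psi/(2\ell^2\varepsilon^2)$ into
$\dot\Psi=-[i\ell(L+L^\dagger)+\ell^2\varepsilon N_a+i\delta N_c]\Psi$. The
terms of order $\ell$ and of order $1$ cancel. The evolution does not increase
the norm, so $\|\Psi-\psi\|=O(1/\ell)$ at fixed $n$ and $N$ on any finite time
interval on which $\Omega$ is smooth. Both Stark shifts are kept in $K$, and we
make no bosonic approximation.

Fix $1\leq n\leq N$. Let $|k)$, $k=0,\dots,n$, be the state with $n-k$ photons
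and with $k$ atoms in $|c\rangle$ in the symmetric Dicke state. Writing should
take $|0)$ to $|n)$. These states span an invariant subspace, in which the
nonzero elements of $K$ are
\begin{equation}
K_{kk}=g^2v_k+\Omega^2k,\qquad
K_{k,k+1}=K_{k+1,k}=g\Omega\sqrt{(k+1)v_k},\qquad v_k=(n-k)(N-k).
\label{K}
\end{equation}
The unnormalized dark state $d$, with $Kd=0$, has components
\begin{equation}
d_k=\Big(-\frac g\Omega\Big)^k\sqrt{m_k},\qquad
m_k=\binom nk\frac{N!}{(N-k)!},
\end{equation}
as follows from $m_{k+1}/m_k=v_k/(k+1)$. We write with the ramp
\begin{equation}
\Omega(t)=Ge^{-rt},\qquad r>0,
\end{equation}
and define
\begin{equation}
\nu=\frac{\delta}{2r},\qquad s=\frac12-i\nu,\qquad
\lambda=\frac{g^2}{2r\varepsilon}.
\end{equation}
The point $\Omega e^{i\phi}$ then moves on a logarithmic spiral whose shape is
fixed by $\nu$, while $|\lambda|$ measures how slowly the spiral is traversed.
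Since $d\ln\|d\|^2/dt=2r\langle N_c\rangle$ in the dark state, the Berry phase
accumulated up to time $t$ is
$\int\langle N_c\rangle d\phi=-\nu\ln\|d(t)\|^2$. At late times
$\|d\|^2\simeq m_nN^{-n}e^{2nrt}$, and this phase approaches
$-n\delta t+\gamma_n$, where
\begin{equation}
\gamma_n=\nu\sum_{M=N-n+1}^N\ln\frac NM . \label{berry}
\end{equation}

We can now state the main result. \emph{For all $1\leq n\leq N$, $r>0$, real
$\delta$, and $\varepsilon\neq0$ with $\Gamma_a\geq0$, Eq.~(\ref{eom}) has a
unique solution that tends to $|0)$ as $t\to-\infty$. Its storage amplitude
$A_n=\lim_{t\to\infty}e^{in\delta t}\psi_n(t)$ exists and equals}
\begin{equation}
A_n=(-1)^n\,e^{i\gamma_n}\prod_{M=N-n+1}^{N}f(\lambda M),\qquad
f(x)=\frac{\Gamma(x+s)}{\Gamma(x)\,x^s}. \label{main}
\end{equation}
All powers take their principal values. The storage probability $P_n=|A_n|^2$
is thus the product of the one-photon probabilities for $N,N-1,\dots,N-n+1$
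atoms, although all the photons are absorbed during the same pulse.

To prove this, we begin with the two ends of the ramp. Because $K\geq0$ and
${\rm Re}(1/\varepsilon)\geq0$, the propagator ${\cal U}(t,t')$ of
Eq.~(\ref{eom}) is a contraction. From $Kd=0$ and $\dot d=rN_cd$ we get
\begin{equation}
\partial_{t'}\big[{\cal U}(t,t')d(t')\big]
=(r+i\delta)\,{\cal U}(t,t')N_cd(t'). \label{duhamel}
\end{equation}
Moreover $\int_{-\infty}^tk|d_k|\,dt'=|d_k(t)|/r$ for $k\geq1$. Hence the
solution $\psi(t)=\lim_{t'\to-\infty}{\cal U}(t,t')d(t')$ exists, and
\begin{equation}
\big\|\psi(t)-|0)\big\|\leq(1+2|s|)\sum_{k\geq1}|d_k(t)| ,\qquad
|d_k|\leq\big(\sqrt n\,G/\Omega\big)^k .
\end{equation}
By the contraction property it is the only solution that tends to $|0)$, and
$\|\psi\|\leq1$. The last row of Eq.~(\ref{K}) gives
\begin{equation}
\Big|\frac{d}{dt}\big(e^{in\delta t}\psi_n\big)\Big|
\leq\frac{\sqrt n\,G\Omega+n\Omega^2}{|\varepsilon|},
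\end{equation}
which is integrable at late times, so $A_n$ exists. For a finite ramp from
$\Omega_i=\Omega(t_i)\geq2\sqrt n\,G$ to $\Omega_f=\Omega(t_f)$, the two
estimates combine into
\begin{equation}
\Big|e^{in\delta t_f}(n|{\cal U}(t_f,t_i)|0)-A_n\Big|\leq
2(1+2|s|)\frac{\sqrt n\,G}{\Omega_i}
+\frac{2\sqrt n\,G\Omega_f+n\Omega_f^2}{2r|\varepsilon|}. \label{finite}
\end{equation}
The required duration $r^{-1}\ln(\Omega_i/\Omega_f)$ therefore grows only
logarithmically with the accuracy. The bound (\ref{finite}) is locally uniform
in $\varepsilon$, so $A_n$ is continuous on $\Gamma_a\geq0$,
$\varepsilon\neq0$. So is the right side of Eq.~(\ref{main}). It remains to
treat $\Gamma_a>0$, for which ${\rm Re}\,\lambda>0$.

Set $z=\Omega^2/(2r\varepsilon)$ and $p_k=d_k\psi_k$. With Eq.~(\ref{K}) and
$d/dt=-2rz\,d/dz$, the equation of motion becomes
\begin{equation}
-z\frac{dp_k}{dz}=sk\,p_k+J_k-J_{k-1},\qquad
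J_k=z(k+1)p_{k+1}-\lambda v_kp_k , \label{chain}
\end{equation}
where $p_{-1}=p_{n+1}=0$. To solve it, introduce on $(0,\infty)^n$ the Laguerre
weight
\begin{equation}
w(X)=\prod_{i=1}^nX_i^{\alpha-1}e^{-X_i}\prod_{i<j}|X_i-X_j|^{2\lambda},\qquad
\alpha=\lambda(N-n+1).
\end{equation}
The Laguerre form of Selberg's integral \cite[Ch.~4]{Fbook} states that, for
any $\alpha$ and $\lambda$ with positive real parts,
\begin{equation}
\int w(X)\,d^nX=\prod_{j=0}^{n-1}
\frac{\Gamma(\alpha+j\lambda)\,\Gamma(1+(j+1)\lambda)}{\Gamma(1+\lambda)} .
\label{selberg}
\end{equation}
This is nonzero, so we may define the normalized average
$\langle h\rangle_w=\int hw\big/\!\int w$. Let $y_i=X_i/z$, and let $e_k$ be
the $k$th elementary symmetric polynomial in $y_1,\dots,y_n$. We claim that the
wave function at all times is given by
\begin{equation}
p_k=\langle e_kF\rangle_w,\qquad F=\prod_{i=1}^n(1+y_i)^{s-1}. \label{sol}
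\end{equation}
Since ${\rm Re}\,y_i>0$, each factor of $F$ is bounded by $e^{\pi|\nu|/2}$. The
integrals converge absolutely and may be differentiated with respect to $z$.

Write $e_k^{(i)}$ and $e_k^{(ij)}$ for the polynomials with the indicated
variables omitted. From $e_k=e_k^{(i)}+y_ie_{k-1}^{(i)}$ we have
\begin{equation}
\frac{y_ie_k}{1+y_i}=y_ie^{(i)}_{k-1}
+\frac{y_i}{1+y_i}\big(e_k^{(i)}-e^{(i)}_{k-1}\big).
\end{equation}
The operator $-z\,d/dz$ acts as $\sum_iy_i\partial/\partial y_i$, and
$\sum_iy_ie^{(i)}_{k-1}=ke_k$. The functions (\ref{sol}) therefore satisfy
\begin{equation}
-z\frac{dp_k}{dz}=sk\,p_k+I_k-I_{k-1},\qquad
I_k=(s-1)\Big\langle F\sum_i\frac{y_ie_k^{(i)}}{1+y_i}\Big\rangle_w .
\end{equation}
We need to show that $I_k=J_k$. As a function of $X_i$, the product
$X_ie_k^{(i)}Fw$ vanishes at $0$ and $\infty$. It is absolutely continuous,
also across $X_i=X_j$, because ${\rm Re}\,\lambda>0$. Its derivative thus
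integrates to zero, and summing over $i$ gives
\begin{equation}
0=\Big\langle F\sum_ie_k^{(i)}\Big[\alpha-zy_i+\frac{(s-1)y_i}{1+y_i}
+2\lambda\sum_{j\neq i}\frac{y_i}{y_i-y_j}\Big]\Big\rangle_w . \label{ibp}
\end{equation}
The sums are evaluated by
\begin{equation}
\sum_ie_k^{(i)}=(n-k)e_k,\qquad
\sum_iy_ie_k^{(i)}=(k+1)e_{k+1},\qquad
\sum_{i<j}\frac{y_ie_k^{(i)}-y_je_k^{(j)}}{y_i-y_j}
=\sum_{i<j}e_k^{(ij)}=\binom{n-k}{2}e_k .
\end{equation}
Then Eq.~(\ref{ibp}) reads
\begin{equation}
I_k=z(k+1)p_{k+1}-(n-k)\big[\alpha+\lambda(n-k-1)\big]p_k .
\end{equation}
The bracket equals $\lambda(N-k)$, so $I_k=J_k$ and Eq.~(\ref{chain}) is
satisfied. As $t\to-\infty$, dominated convergence gives $\psi_0=p_0\to1$ and
$\psi_k=p_k/d_k=O(\Omega^{-k})$. By uniqueness, Eq.~(\ref{sol}) is the physical
solution.

At late times $z\to0$. We have $z^{ns}e_nF=\prod_iX_i(z+X_i)^{s-1}$, and each
factor is bounded by $e^{\pi|\nu|/2}X_i^{1/2}$. Dominated convergence and
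Eq.~(\ref{selberg}), with $\alpha$ shifted to $\alpha+s$, give
\begin{equation}
z^{ns}p_n\longrightarrow\Big\langle\prod_iX_i^s\Big\rangle_w
=\prod_{M=N-n+1}^N\frac{\Gamma(\lambda M+s)}{\Gamma(\lambda M)} .
\end{equation}
Finally, $z=\lambda Ne^{-2rt}$ and $d_n=(-1)^ne^{nrt}\prod_M(M/N)^{1/2}$. Since
$2rs-r=-i\delta$, we obtain
\begin{equation}
e^{in\delta t}\psi_n\longrightarrow
(-1)^n\prod_{M=N-n+1}^N\Big(\frac NM\Big)^{1/2-s}f(\lambda M).
\end{equation}
This is Eq.~(\ref{main}), and the proof is complete.

The geometric content of the solution is seen most easily at $\Delta=0$, where
$w$ is a positive weight, that of the $\beta$-Laguerre ensemble with
$\beta=2\lambda$. Define $G_i^2=2r\Gamma_aX_i$ and $\tan\theta_i=G_i/\Omega$, so
that $y_i=\tan^2\theta_i$. Then
\begin{equation}
F=\prod_{i=1}^n\cos\theta_i\,
\exp\Big(i\int\sin^2\theta_i\,d\phi\Big).
\end{equation}
Each factor is the photon amplitude of one adiabatic dark-state polariton,
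carrying the Berry phase of Ref.~\cite{SZL}. The exact amplitude
$\psi_0=\langle F\rangle_w$ is the adiabatic expression averaged over random
collective couplings $G_i$. Finite speed, finite $N$ and loss enter only through
their distribution.

For any $\varepsilon$ and at fixed $\nu$, Stirling's formula gives
$\ln f(x)=-|s|^2/(2x)+O(|x|^{-2})$. Hence
\begin{equation}
A_n=(-1)^ne^{i\gamma_n}\exp\Big[-\frac{(r^2+\delta^2)(\Gamma_a+i\Delta)}{4rg^2}
\sum_{M=N-n+1}^N\frac1M+O\Big(\sum_{M=N-n+1}^N\frac1{|\lambda M|^2}\Big)\Big].
\end{equation}
On a slowly traversed spiral only the Berry phase survives. The leading
correction gives both the dynamical phase and the loss by spontaneous emission.
Even at $n=N$ it grows only as $\ln N$.

Without loss the probability is elementary. Take $\Gamma_a=0$ and $\Delta>0$;
the case $\Delta<0$ follows by complex conjugation, which also reverses
$\delta$. For $Y>0$ we use $|\Gamma(iY)|^2=\pi/(Y\sinh\pi Y)$ and
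$|(-iY)^s|^2=Ye^{-\pi\nu}$, together with
$|\Gamma(\frac12-i(Y+\nu))|^2=\pi/\cosh\pi(Y+\nu)$, to find
\begin{equation}
|f(-iY)|^2=\frac{1-e^{-2\pi Y}}{1+e^{-2\pi(Y+\nu)}} . \label{modf}
\end{equation}
Therefore
\begin{equation}
P_n=\prod_{M=N-n+1}^N\frac{1-q^M}{1+e^{-\pi\delta/r}q^M},\qquad
q=e^{-\pi g^2/(r\Delta)} . \label{prob}
\end{equation}
For $\delta\to+\infty$ this reduces to the $q$-Pochhammer form found for the
chirped Tavis-Cummings model \cite{SL,SS}. For general $\delta$ it implies
\begin{equation}
1-\frac{(1+e^{-\pi\delta/r})\,q^{N-n+1}}{1-q}\;\leq\;P_n\;\leq\;
\frac1{1+e^{-\pi\delta/r}q^{N-n+1}} .
\end{equation}
As $r\to0$, then, $P_n\to1$ exponentially fast if
\begin{equation}
\delta>-(N-n+1)\,\frac{g^2}{\Delta}, \label{threshold}
\end{equation}
and $P_n\to0$ if the opposite strict inequality holds. At equality
Eq.~(\ref{prob}) gives $P_n\to1/2$. This sharp condition replaces the
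requirement of a small detuning. At $\delta=0$, Gauss's product identity
\cite{Andrews} gives, for all $n\leq N$,
\begin{equation}
P_n\geq\prod_{M=1}^\infty\frac{1-q^M}{1+q^M}
=\sum_{j=-\infty}^\infty(-1)^jq^{j^2}\geq1-2q .
\end{equation}
The first inequality becomes an equality for $n=N\to\infty$. A ramp rate that
does not depend on $N$ is thus enough to fill the ensemble completely.

We next complete the cycle. After writing, the control field is off and any
residual photons are let out of the cavity. The readout uses the mirror ramp
$\Omega=Ge^{r(t-\tau)}$, so that $\tau$ is the time between the two instants at
which $\Omega=G$. The generator in Eq.~(\ref{eom}) is a symmetric matrix, and
the readout propagator is therefore the transpose of the writing propagator. In
the dark interval $|n)$ only rotates at the frequency $n\delta$. Up to the
truncation errors (\ref{finite}), we obtain $W_0=1$ and
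\begin{equation}
W_n=A_n^2\,e^{-in\delta\tau}
=e^{i(2\gamma_n-n\delta\tau)}\prod_{M=N-n+1}^Nf(\lambda M)^2 . \label{cycle}
\end{equation}
This fixes the decoding operation at any speed. Each $|f(\lambda M)|$ is at most
one, being the modulus of a one-photon storage amplitude, so $P_n$ does not
increase with $n$. By Eq.~(\ref{fid}), every input with at most $n$ photons is
recovered with
\begin{equation}
{\cal F}\geq P_n^2 .
\end{equation}
If $|a\rangle$ does not decay into $|c\rangle$, every emission lowers the
excitation number. The Fock state $|n\rangle$ then attains the bound, and
$P_n^2$ is exactly the worst-case fidelity.

The decoding can also be made purely geometric at finite speed. Reverse both
$\Delta$ and $\delta$ at $t=\tau/2$, so that the readout retraces the spiral.
This conjugates the generator and gives $W_n=|A_n|^2$. To obtain a nontrivial
holonomy, take several modes $a_\mu$, each with its own levels $|a_\mu\rangle$
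and $|c_\mu\rangle$ above the common ground state:
\begin{equation}
L=\sum_{j,\mu}\Big[g\,a_\mu\sigma^j_{a_\mu b}
+\Omega\sum_{\mu'}U_{\mu\mu'}\sigma^j_{a_\mu c_{\mu'}}\Big].
\end{equation}
Write with $U=1$, change $U$ to any unitary matrix while $\Omega=0$, and read.
If all $n$ photons occupy one mode with unit vector $u$, a change of basis
reduces each stage to Eq.~(\ref{eom}), and the photons come out in the mode
$Uu$. Such states span the $n$-photon space. By linearity,
\begin{equation}
W=P_n\,U^{\otimes n}
\end{equation}
on that space. The non-Abelian holonomy of the loop is thus realized with no
dynamical phase for every $r$, and the speed affects only the scalar $P_n$.

Before concluding we return to the large-$N$ model of Ref.~\cite{SZL}, where the
excited level need not be eliminated. The Hamiltonian (\ref{H}) is then
quadratic in bosonic operators, so the $n$-photon amplitude is the $n$th power
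of the one-photon amplitude. The photonic, excited and metastable components of
one excitation obey
\begin{equation}
\dot u_0=-iGu_a,\qquad
\dot u_a=-iGu_0-i\Omega u_c-\varepsilon u_a,\qquad
\dot u_c=-i\Omega u_a-i\delta u_c . \label{three}
\end{equation}
Let $x_\pm$ be the roots of $4r^2x^2-2r\varepsilon x+G^2=0$. We show that, for
all $r>0$, real $\delta$ and $\Gamma_a\geq0$, now including $\varepsilon=0$,
\begin{equation}
A_n=\big[-f(x_+)f(x_-)\big]^n . \label{boson}
\end{equation}
Equation~(\ref{duhamel}) holds here with $d=(1,0,-G/\Omega)$, and
$|d(e^{i\delta t}u_c)/dt|\leq\Omega$. Existence, uniqueness and continuity in
$\varepsilon$ follow as before, so we may assume $\Gamma_a>0$. The roots have
opposite arguments and their sum has a positive real part, hence
${\rm Re}\,x_\pm>0$. Let $\langle\cdot\rangle$ be the normalized average over
two independent variables with weights $X_\pm^{x_\pm-1}e^{-X_\pm}$. Put
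$y=4r^2X_+X_-/\Omega^2$, $F=(1+y)^{s-1}$ and $D=y\,d/dy$, so that $d/dt$ acts as
$2rD$. The solution is
\begin{equation}
u_0=\langle F\rangle,\qquad u_a=\frac iG\,\dot u_0,\qquad
u_c=-\frac\Omega G\langle yF\rangle .
\end{equation}
Indeed, the first of Eqs.~(\ref{three}) holds by definition. One integration by
parts in each variable gives
$\langle X_+X_-F\rangle=\langle(D+x_+)(D+x_-)F\rangle$. This says that
$\ddot u_0+\varepsilon\dot u_0+G^2u_0=-G\Omega u_c$, which is the second
equation. The third follows from $D(yF)=syF-DF$. By dominated convergence the
solution starts from $(1,0,0)$, and at late times
\begin{equation}
e^{i\delta t}u_c\longrightarrow
-\Big(\frac{4r^2}{G^2}\Big)^s\langle(X_+X_-)^s\rangle=-f(x_+)f(x_-),
\end{equation}
where we used $x_+x_-=G^2/4r^2$. This proves Eq.~(\ref{boson}).

For $\varepsilon=0$ we have $x_\pm=\pm iG/2r$. Equation~(\ref{modf}), and its
counterpart for $f(iY)$ with $\nu$ reversed, then give
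\begin{equation}
P_n=\left[\frac{(1-e^{-\pi G/r})^2}
{(1+e^{-\pi(G+\delta)/r})(1+e^{-\pi(G-\delta)/r})}\right]^n .
\end{equation}
In that model, slow storage therefore succeeds if and only if $|\delta|<G$. When
$r\to0$ at fixed $\nu$, both factors $f(x_\pm)$ tend to one and
$W_n\to e^{-in\delta\tau}$. With $\tan\theta=G/\Omega$, our cycle has
$\int\sin^2\theta\,dt=\tau$, so this limit is the Berry phase factor of
Ref.~\cite{SZL}.

These results concern identical atoms, exponential ramps and a cavity that is
closed during each ramp. They do not address the disorder studied in
Ref.~\cite{Yi}. The finite-$N$ formulas are exact for Eq.~(\ref{eom}), and hold
for Eq.~(\ref{H}) in the limit $\ell\to\infty$ described above. We do not claim
them for a finite ensemble with $\Delta=\Gamma_a=0$.

In conclusion, we have extended geometric QIS from slow, weakly detuned and
weakly excited ensembles to an exact solution for any photon number up to the
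number of atoms, at any ramp rate and two-photon detuning. The retrieved state
carries a Berry phase that is nonlinear in the photon number, and all departures
from adiabaticity are contained in one product of Gamma functions. This product
determines the decoding operation, the fidelity, and the range of detunings in
which the memory works.

\end{document}
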